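\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\step}[1]{\begin{center}{\it #1}\end{center}}

\begin{document}

\title{Optimal functional reduction of one-loop Feynman integrals with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest number of variables to which a dimensionally regularized one-loop integral with arbitrary masses can be reduced is determined.

Functional reduction is known to give the general scalar $n$-point integral as a sum of $n!$ hypergeometric functions of $n-1$ variables. We prove that this is optimal for every $n$ and every irrational dimension $d$. The integral is not a polynomial, or even an algebraic function, in holonomic functions of fewer than $n-1$ algebraic arguments. With $n-1$ arguments at least $n!$ functions are needed, and their arguments are fixed up to algebraic changes of variables. Separate orders of the $\ep$ expansion can be reduced further. We show that a coefficient of weight $w\ge2$ requires exactly $\min(n-1,\lfloor w/2\rfloor)$ variables. For the 3-, 4- and 5-point integrals in $d=4-2\ep$ this number is $\min(n-1,1+\lfloor k/2\rfloor)$ at order $\ep^k$. Integrals with massless propagators are also treated.
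\end{abstract}

\tableofcontents

\section{Introduction}

Calculations of radiative corrections rest on Feynman integrals, and the difficulty of an integral grows quickly with the number of its masses and kinematic invariants. Already at one loop the general $n$-point integral $I_n^{(d)}$ has $n(n+1)/2$ arguments. Its expansion, analytic continuation and numerical evaluation all become easier if it can be assembled from functions of fewer variables.

Several methods achieve this. Dimensional recurrence relations \cite{T96} give the 2-, 3- and 4-point integrals in terms of the functions $_2F_1$, $F_1$ and $F_S$ of one, two and three variables \cite{FJT}. In refs.~\cite{DD,D16,D17} a geometrical splitting into $n!$ pieces with $n-1$ dimensionless variables was developed. In ref.~\cite{T22}, which builds on ref.~\cite{T19}, Tarasov derived explicit formulae of this kind from functional equations for $n\le6$ and conjectured their form for all $n$. Duhr and Mork \cite{DM} proved the splitting for all $n$ in Euclidean kinematics.

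More is known about the $\ep$ expansion. Its first term is a hyperbolic volume, which can be written in multiple polylogarithms \cite{Rudenko,RSVV}. All higher terms are polylogarithmic too. This was shown in ref.~\cite{DM} for $n\le5$ and by Mork \cite{Mork} for all $n$, with a second derivation in ref.~\cite{AHR}.

These results bound the number of variables from above. In ref.~\cite{T22} the number reached is called the minimal number of variables (MNV), the evidence being that a computer search through a class of functional equations produced nothing better. To our knowledge, minimality has not been proved. It is not obvious, because identities which remove variables can be very long, and for the first terms of the $\ep$ expansion they do exist.

The purpose of this paper is to find the MNV exactly. We admit all holonomic functions of algebraic arguments, and arbitrary algebraic combinations of them. There are two main results.
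\begin{itemize}
\item For $d\notin\mathbb Q$ the MNV of $I_n^{(d)}$ is $n-1$. Every representation which attains it contains at least $n!$ functions, and their arguments are algebraically equivalent to those of ref.~\cite{T22}.
\item For a coefficient of weight $w\ge2$ in the expansion about an even dimension, the MNV is $\min(n-1,\lfloor w/2\rfloor)$. The reduction of ref.~\cite{T22} can therefore be carried further precisely when $w<2n-2$.
\end{itemize}
The lower bounds and the uniqueness are the new part. The upper bound $\lfloor w/2\rfloor$ is obtained by combining the theorems of Mork and Rudenko, which are used nowhere else.

The closest earlier lower bounds concern the depth of polylogarithms. Goncharov's coproduct \cite{Goncharov} shows that a general polylogarithm of weight $w$ needs depth $\lfloor w/2\rfloor$, and that volumes in seven-dimensional hyperbolic space are not classical polylogarithms, as B\"ohm had suspected (see the introduction of ref.~\cite{Rudenko}). Such arguments exclude polylogarithms of small depth, but not other functions of few variables, and they do not apply at general $d$. The commutators in Section 6 are modelled on them. The use of monodromy as an obstruction to a reduction of variables goes back to work of Arnold and Khovanskii on algebraic functions (see ref.~\cite{Khov}). Commuting local monodromies and valuations are standard tools in the theory of essential dimension \cite{BF,OR}. The monodromy of one-loop integrals was studied in ref.~\cite{PRSW}.

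The plan of the paper is the following. In Section 2 we fix the notation and give a short derivation of the reduction formula. In Section 3 we collect the differential equations and their properties. In Section 4 we define the MNV and describe our method for bounding it. Section 5 treats general $d$, Section 6 the $\ep$ expansion, and Section 7 massless propagators. Section 8 contains the conclusions. Auxiliary proofs are given in the Appendix.

\section{Functional reduction of the $n$-point integral $I_n^{(d)}$}

For a nonempty subset $S$ of $[n]=\{1,\dots,n\}$ we consider
\begin{equation}
I_S^{(d)}=\int\frac{\dd^dk}{i\pi^{d/2}}\prod_{j\in S}\frac1{(k-p_j)^2-m_j^2+i\eta}
=(-1)^{|S|}\,\Gamma\Big(|S|-\frac d2\Big)\int_{\Delta_S}\dd x\,\mathcal F^{\frac d2-|S|},
\label{param}
\end{equation}
so that $I_n^{(d)}=I^{(d)}_{[n]}$. Here $\Delta_S$ is the simplex $x_j\ge0$, $\sum_{j\in S}x_j=1$, and
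\begin{equation}
\mathcal F=x^TQx-i\eta,\qquad Q_{ij}=\tfrac12(m_i^2+m_j^2-s_{ij}),\qquad s_{ij}=(p_i-p_j)^2 .
\end{equation}
As in ref.~\cite{T22}, the $Q_{ij}$ with $i\le j$ are independent variables. We absorb $i\eta$ into the masses. Let $Q_S$ be the submatrix with indices in $S$, and let $e=(1,\dots,1)^T$. For a given $S$ we put
\begin{equation}
A=Q_S^{-1},\qquad b=Ae,\qquad c=e^TAe,\qquad r_S=\frac1c=-\frac{\lambda_S}{g_S},\qquad \kappa^S=\frac bc ,
\end{equation}
where $\lambda_S=2^{|S|}\det Q_S$ and $g_S=-c\lambda_S$ are the modified Cayley and Gram determinants. On the plane $\sum_{j\in S}x_j=1$ the polynomial $\mathcal F$ has the critical point $\kappa^S$ and the critical value $r_S$. It follows that $\kappa^S_j=\partial r_S/\partial m_j^2$ at fixed $s_{ik}$.

For $|S|\ge2$ and a smooth function $\phi$ on this plane, the vector field
\[
(x-\kappa^S)\int_0^1\dd t\,t^{|S|-2}\phi\big(\kappa^S+t(x-\kappa^S)\big)
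\]
has divergence $\phi$. Taking $\phi=f(\mathcal F)$ in Gauss' theorem, we get
\begin{equation}
\int_{\Delta_S}\dd x\,f(\mathcal F)=\sum_{j\in S}\kappa^S_j\int_0^1\dd t\,t^{|S|-2}\int_{\Delta_{S\setminus j}}\dd x\,f\big(r_S+t^2(\mathcal F-r_S)\big).
\end{equation}
Iteration gives one term for each of the $n!$ \emph{flags} $S_1\subset\dots\subset S_n=[n]$, where $|S_p|=p$. With $\{j_p\}=S_p\setminus S_{p-1}$ the result is
\begin{align}
I_n^{(d)}&=(-1)^n\,\Gamma\Big(n-\frac d2\Big)\,r_{[n]}^{\frac d2-n}\sum_{\rm flags}\kappa^{S_n}_{j_n}\cdots\kappa^{S_2}_{j_2}\;\mathcal T(z_1,\dots,z_{n-1}),
\label{red}\\
\mathcal T(z)&=\int_{[0,1]^{n-1}}\prod_{i=1}^{n-1}t_i^{n-1-i}\dd t_i\,\Big[1-\sum_{i=1}^{n-1}z_i\,t_1^2\cdots t_i^2\Big]^{\frac d2-n},
\qquad z_i=\frac{r_{S_{n+1-i}}-r_{S_{n-i}}}{r_{[n]}} .
\nonumber
\end{align}
If $s_{ik}=m_k^2-m_i^2$ for all $i<k$, then $\kappa^{\{i,\dots,n\}}=(1,0,\dots,0)$ and $r_{\{i,\dots,n\}}=m_i^2$, so only one flag contributes. Thus $\mathcal T$ is itself an $n$-point integral up to normalization, and Eq.~(\ref{red}) is the formula conjectured in Section 10 of ref.~\cite{T22}. It is the splitting of refs.~\cite{DD,DM} written with rational coefficients.

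\section{Dimensional recurrence and differential equations}

We take $Q$ positive definite and reach other values by analytic continuation. Define
\begin{equation}
G_S(a)=\int_{\alpha_j\ge0}\prod_{j\in S}\dd\alpha_j\,\Big(\sum_{j\in S}\alpha_j\Big)^{a}e^{-\alpha^TQ_S\alpha},\qquad G_\emptyset=0 .
\end{equation}
Integration over the scale of $\alpha$ gives $I_S^{(d)}=2(-1)^{|S|}G_S(|S|-d)$, and this continues $G_S$ to all $a$. The dimensional recurrence relation \cite{T96} takes the form
\begin{equation}
2G_S(a)=(a-1)\,c\,G_S(a-2)+\sum_{j\in S}b_j\,G_{S\setminus j}(a-1).
\label{rec}
\end{equation}
As master integrals we use
\begin{equation}
J_S=\begin{cases}(2\ep)^{|S|/2}\sqrt{\det Q_S}\;G_S(2\ep),&|S|\text{ even},\\[2pt]
(2\ep)^{(|S|+1)/2}\sqrt{c\det Q_S}\;G_S(2\ep-1),&|S|\text{ odd}.\end{cases}
\label{masters}
\end{equation}
By Eq.~(\ref{param}) they satisfy
\begin{equation}
J_{\{i\}}=\Gamma(1+\ep)\,r_{\{i\}}^{-\ep},\qquad J_S=O\big(\ep^{\lceil|S|/2\rceil}\big)\quad(|S|\ge2).
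\label{init}
\end{equation}
For each $S$ we introduce
\begin{equation}
\beta_j=\frac{b_j}{\sqrt{cA_{jj}}},\qquad \rho_{jl}=\frac{A_{jl}}{\sqrt{A_{jj}A_{ll}}},\qquad
\tilde\rho_{jl}=\frac{\rho_{jl}-\beta_j\beta_l}{\sqrt{(1-\beta_j^2)(1-\beta_l^2)}},
\end{equation}
and note that $1-\beta_j^2=r_S/r_{S\setminus j}$. The vector $J=(J_S)$ obeys
\begin{equation}
\dd J=\ep\,\Omega J,
\label{de}
\end{equation}
where the only nonzero entries of $\Omega$ are
\begin{equation}
\begin{array}{c|ccc}
&\Omega_{S,S}&\Omega_{S,S\setminus j}&\Omega_{S,S\setminus jl}\\ \hline
|S|\text{ even}&-\dd\ln r_S&\dd\beta_j/\sqrt{1-\beta_j^2}&\dd\arcsin\rho_{jl}\\
|S|\text{ odd}&-\dd\ln r_S&2\,\dd\beta_j/(1-\beta_j^2)&\dd\arcsin\tilde\rho_{jl}
\end{array}
\label{omega}
\end{equation}
This canonical system is known \cite{ABDG,CMY,DHPT}. We derive it in our normalization in Appendix A.2. Each entry is a constant multiple of $\dd\ln y$ with algebraic $y$. We call a matrix $X$ \emph{triangular} if $X_{ST}=0$ unless $T\subseteq S$. The matrix $\Omega$ is triangular. Matrix units are denoted by $E_{ST}$.

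Three properties, proved in Appendix A.1, will be needed.
\begin{enumerate}
\item[(P1)] If $T$ does not belong to the flag $S_1\subset\dots\subset S_n$, then $r_{S_1},\dots,r_{S_n},r_T$ are algebraically independent.
\item[(P2)] No entry $\Omega_{ST}$ listed in (\ref{omega}) is a constant linear combination of the other entries, except possibly when $|S|=3$ and $|T|=1$.
\item[(P3)] The form $\Omega_{[p],[p']}$, where $p-p'=0,1,2$, depends only on $Q_{[p]}$ and has a nonzero $\dd Q_{pp}$ component. The same holds, with $p=2$, for $\Omega_{[2],\{1\}}+\Omega_{[2],\{2\}}=\dd\arcsin\rho_{12}$.
\end{enumerate}

\section{Method for bounding the number of variables}

\subsection{Definition of the MNV}

By a \emph{block with $v$ variables} we mean a function $f(u_1,\dots,u_v)$ with the following properties. The $u_i$ are algebraically independent algebraic functions of the $Q_{ij}$. The function $f$ can be continued analytically along every path in the complement $V$ of some algebraic hypersurface in $\CC^v$. Finally, the branches of $f$ span a vector space of finite dimension.

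Every holonomic function $f$ has these properties. Examples are powers, logarithms, multiple polylogarithms, elliptic integrals, the usual multiple hypergeometric functions, Feynman integrals with any number of loops, and their Laurent coefficients. Algebraically dependent arguments of a holonomic function can be eliminated, which only lowers $v$.

We say that $F$ is \emph{expressed through} the blocks $f_1,\dots,f_M$ if it is a root of a nonzero polynomial whose coefficients are polynomials in the $Q_{ij}$ and the blocks. This includes finite sums, products and ratios with algebraic coefficients. Different blocks may have different arguments, and their number is not restricted. The MNV of $F$, denoted $\nu(F)$, is the least $v$ such that $F$ can be expressed through blocks with at most $v$ variables. Such relations survive analytic continuation, so $\nu(F)$ does not depend on the kinematic region.

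\subsection{Derivations generated by the monodromy}

Suppose that an expression through blocks is given. We remove a hypersurface from the space of the $Q_{ij}$ and pass to a finite covering. This gives a smooth connected affine variety $U$ on which all algebraic functions under consideration are regular and single valued. We can arrange that the $r_S$ and the arguments $y$ of the logarithms in $\Omega$ have no zeros on $U$. We can also arrange that the arguments of each block $f_\mu$ map $U$ into the corresponding set $V_\mu$.

For a loop $\gamma$ in $U$ we write $\ind_\gamma y=\frac1{2\pi i}\oint_\gamma\dd\ln y$. The following observation will be used several times.
\begin{enumerate}
\item[(W)] If a regular function $y$ without zeros is not constant on an irreducible algebraic curve in $U$, then $\ind_\gamma y\ne0$ for some loop $\gamma$ in that curve.
\end{enumerate}
Indeed, $y$ has a zero on the smooth completion of the curve, and one takes a small circle around it.

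Fix a base point $o\in U$. Let $\mathcal H$ be the algebra of germs at $o$ which continue along all paths in $U$ and whose branches span a space of finite dimension. A loop $\gamma$ acts on $\mathcal H$ as an automorphism, and $\mathcal H$ is the direct sum of its generalized eigenspaces $\mathcal H_\zeta$. Choose a homomorphism $\ell$ from the multiplicative group $\CC^*$ to the additive group $\CC$, not necessarily continuous, and put
\begin{equation}
\delta_\gamma=\ell(\zeta)+\ln(\gamma/\zeta)\qquad\text{on }\mathcal H_\zeta .
\end{equation}
The series of the logarithm in powers of $\gamma/\zeta-1$ terminates on each function. These operators have three properties.

First, $\delta_\gamma$ is a derivation. For $f\in\mathcal H_\zeta$ the expression $\zeta^{-j}\gamma^jf$ is a polynomial in $j$, whose derivative at $j=0$ is $\ln(\gamma/\zeta)f$. The Leibniz rule then follows from $\gamma^j(fg)=\gamma^jf\,\gamma^jg$ and $\ell(\zeta\zeta')=\ell(\zeta)+\ell(\zeta')$.

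Second, on an invariant subspace of finite dimension $\delta_\gamma$ is a polynomial in $\gamma$. It vanishes wherever $\gamma$ acts trivially, in particular on regular functions on $U$.

Third, $\delta_{\gamma\gamma'}=\delta_\gamma+\delta_{\gamma'}$ if the two loops commute, as one sees on their joint generalized eigenspaces.

Let $\mathfrak g$ be the complex Lie algebra generated by all $\delta_\gamma$. It consists of derivations, and it preserves the space $\mathcal V_\mu$ spanned by the branches of the block $f_\mu$. Let $F\in\mathcal H$ be expressed through the blocks by an equation $\Pi(F)=0$ of least degree. If $D\in\mathfrak g$ annihilates the blocks, then $\Pi'(F)\,DF=0$ with $\Pi'(F)\neq0$. Hence
\begin{equation}
D\in\mathfrak g,\quad D\mathcal V_1=\dots=D\mathcal V_M=0\qquad\Longrightarrow\qquad DF=0 .
\label{test}
\end{equation}
To exclude a representation it is therefore enough to construct one $D$ which annihilates all its blocks but not $F$.

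\section{The MNV of the integral $I_n^{(d)}$}

In this section we prove the following statement.

\medskip\noindent
{\bf Theorem 1.} {\it Let $n\ge2$ and $d\in\CC\setminus\mathbb Q$, and let $I_n^{(d)}$ be expressed through blocks. Then for every flag there is a block such that all the ratios
\begin{equation}
\xi_p=r_{S_p}/r_{S_{p+1}},\qquad p=1,\dots,n-1,
\label{xi}
\end{equation}
are algebraic functions of its arguments. Consequently $\nu(I_n^{(d)})=n-1$. If no block has more than $n-1$ variables, then the $n!$ flags require $n!$ different blocks, and the arguments of each of these are algebraic functions of the ratios (\ref{xi}) of its flag.}
\medskip

Put $d=2\lceil n/2\rceil-2\ep$. Then $\ep\notin\mathbb Q$, and $J_{[n]}$ equals $I_n^{(d)}$ times a nonzero algebraic function. The number $e^{-2\pi i\ep}$ has infinite order and the group $\CC$ is divisible, so we can choose $\ell$ with $\ell(e^{-2\pi i\ep})=1$.

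Let $P$ be a triangular fundamental matrix of Eq.~(\ref{de}). Then $P_{SS}\propto r_S^{-\ep}$. Every $D\in\mathfrak g$ acts as $DP=P\hat D$ with a constant triangular matrix $\hat D$. The map $D\mapsto\hat D$ preserves commutators, and
\begin{equation}
(\hat\delta_\gamma)_{SS}=\ind_\gamma r_S .
\label{diag}
\end{equation}

\step{Lower bound at general $d$, step 1}

We first separate the matrix entries from each other. By (P2), no nontrivial product of powers of the $r_S$ is constant. By (W), the vectors $(\ind_\gamma r_S)_S$ therefore form a lattice of full rank. Choose $\gamma_0$ such that the numbers $\ind_{\gamma_0}(r_S/r_T)$, $T\subsetneq S$, are nonzero and pairwise different. Then $\hat\delta_{\gamma_0}$ can be diagonalized by a triangular matrix. We absorb this matrix into $P$, which does not affect Eq.~(\ref{diag}).

The off-diagonal units $E_{ST}$ are now eigenvectors of $[\hat\delta_{\gamma_0},\,\cdot\,]$ with different nonzero eigenvalues. The image of an ideal of $\mathfrak g$ is stable under this operator. With any matrix $X$ it therefore contains the diagonal part of $X$ and each off-diagonal term $X_{ST}E_{ST}$.

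\step{Lower bound at general $d$, step 2}

Next we show that $E_{ST}$ lies in the image of $\mathfrak g$ whenever $T=S\setminus j$. Suppose it does not. By step 1, $(\hat\delta_\gamma)_{ST}=0$ for all $\gamma$. No set lies strictly between $T$ and $S$, so the function $\Phi=P_{ST}/P_{SS}$ obeys
\begin{equation}
\delta_\gamma\Phi=\ind_\gamma(r_T/r_S)\,\Phi\qquad\text{for all }\gamma .
\label{eigen}
\end{equation}
On the other hand, with $\beta=\beta_j$, Eqs.~(\ref{de}) and (\ref{omega}) give
\begin{equation}
\dd\Phi=\ep\,\Omega_{ST}\frac{P_{TT}}{P_{SS}}=C\,(1-\beta^2)^{\theta-1}\dd\beta,\qquad C\ne0,
\end{equation}
where $\theta=\ep+\frac12$ for even $|S|$ and $\theta=\ep$ for odd $|S|$. Thus $\Phi$ is a function of $\beta$ alone. We continue it to the interval $-1<\beta<1$. Near the end points it has the form $\Phi=\Phi_\pm+C_\pm$, where $\Phi_\pm$ is $(1\mp\beta)^\theta$ times a nonzero holomorphic function. The constants differ by Euler's beta integral,
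\begin{equation}
C_+-C_-=C\,\frac{\sqrt\pi\,\Gamma(\theta)}{\Gamma(\theta+\frac12)}\ne0 .
\label{euler}
\end{equation}

The map $\beta:U\to\CC\setminus\{\pm1\}$ is not constant. On a suitable curve in $U$ it is a finite covering away from finitely many points, so the image of $\pi_1(U)$ has finite index. Hence some loop $\gamma$ in $U$ is mapped to $L\neq0$ turns around $\beta=1$. For this loop $\delta_\gamma\Phi=\ell(e^{2\pi iL\theta})\Phi_+=-L\Phi_+$, and Eq.~(\ref{eigen}) forces $C_+=0$. In the same way $C_-=0$. This contradicts Eq.~(\ref{euler}).

\step{Lower bound at general $d$, step 3}

Fix a flag. Suppose that for each block $f_\mu$ there is an index $p=p(\mu)$ such that $\xi_p$ is not algebraic in the arguments of $f_\mu$. Then $U$ contains an algebraic curve on which these arguments are constant and $\xi_p$ is not. By (W), there is a loop $\gamma_\mu$ which acts trivially on $\mathcal V_\mu$ and has $\ind_{\gamma_\mu}\xi_p\ne0$.

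The elements of $\mathfrak g$ which annihilate $\mathcal V_\mu$ form an ideal $\mathfrak n_\mu$, and it contains $\delta_{\gamma_\mu}$. By step 1, it also contains an element $Z_\mu$ whose image is the diagonal part of $\hat\delta_{\gamma_\mu}$. Writing $E_p=E_{S_{p+1},S_p}$, we have
\begin{equation}
[\hat Z_\mu,E_p]=-(\ind_{\gamma_\mu}\xi_p)\,E_p\ne0,\qquad p=p(\mu).
\end{equation}
For each $p$, step 2 provides an element of $\mathfrak g$ with image $E_p$. We commute it successively with all $Z_\mu$ for which $p(\mu)=p$, and normalize the result. This gives an element $D_p$ which lies in all these $\mathfrak n_\mu$ and still has $\hat D_p=E_p$. Therefore
\begin{equation}
D=[D_{n-1},[\dots,[D_2,D_1]\dots]]
\end{equation}
annihilates every block, and $\hat D=E_{[n],S_1}$.

Write $J=P\chi$ with a constant vector $\chi$. Since $J_{S_1}=P_{S_1S_1}\chi_{S_1}$ is not zero, $\chi_{S_1}\ne0$. We obtain
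\begin{equation}
DJ_{[n]}=P_{[n][n]}\,\chi_{S_1}\ne0,\qquad DJ_S=0\quad(S\ne[n]),
\label{contra}
\end{equation}
in contradiction with (\ref{test}). This proves the first assertion of the theorem.

By (P1), the ratios (\ref{xi}) are algebraically independent, so the block which we have found has at least $n-1$ variables. Together with Eq.~(\ref{red}) this gives $\nu(I_n^{(d)})=n-1$. If the block has exactly $n-1$ variables, they are algebraic in the $\xi_p$. Any other flag contains a set $T$ outside the given one, and by (P1) the ratio $r_T/r_{[n]}$ is not algebraic in the $\xi_p$. So the same block cannot serve a second flag, and the proof is complete.

An integral with $j$ dimensionful arguments is a power times a function of $j-1$ ratios. Hence no functional relation valid for general $d$ reduces $I_n^{(d)}$ to integrals with fewer than $n$ arguments, whatever their topology. In particular, the function $F_1$ in the 3-point integral cannot be replaced by products of functions $_pF_q$. Likewise, the function $F_S$ in the 4-point integral cannot be replaced by products of Appell functions.

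\section{The MNV of the coefficients of the $\ep$ expansion}

Let $d=d_0-2\ep$ with an even integer $d_0$, and let $I_{n,k}$ be the coefficient of $\ep^k$ in $I_n^{(d)}$, $k\ge0$. Its weight is
\begin{equation}
w=w_0+k,\qquad w_0=\begin{cases}\lfloor n/2\rfloor,&d_0\le n,\\ \lceil n/2\rceil,&d_0>n.\end{cases}
\end{equation}

\noindent
{\bf Theorem 2.} {\it For $n\ge2$ and $w\ge2$ we have $\nu(I_{n,k})=N$, where}
\begin{equation}
N=\min\big(n-1,\lfloor w/2\rfloor\big).
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc|c}
&$\ep^0$&$\ep^1$&$\ep^2$&$\ep^3$&$\ep^4$&$\ep^5$&$\ep^6$&$\ep^7$&$d\notin\mathbb Q$\\ \hline
$I_3$&1&1&2&2&2&2&2&2&2\\
$I_4$&1&1&2&2&3&3&3&3&3\\
$I_5$&1&1&2&2&3&3&4&4&4\\
$I_6$&1&2&2&3&3&4&4&5&5\\
$I_8$&2&2&3&3&4&4&5&5&7
\end{tabular}
\caption{The MNV at each order in $d=4-2\ep$, and for the unexpanded integral.}
\end{table}

We begin by relating $I_{n,k}$ to the coefficients of $J=\sum_j\ep^jJ^{(j)}$. Repeated use of Eq.~(\ref{rec}) brings $G_{[n]}(n-d_0+2\ep)$ to the exponents $2\ep$ and $2\ep-1$. For $d_0>n$ the exponent is raised, and the factors $a-1$ by which one divides do not vanish at $\ep=0$. For $d_0\le n$ it is lowered, and the $n$-point term acquires a product of factors $(a-1)c/2$. For even $n$ none of them vanishes at $\ep=0$. For odd $n$ exactly one does, namely $\ep c$. In all cases $I_n^{(d)}$ is $\ep^{-w_0}$ times a combination of the $J_S$ with coefficients regular at $\ep=0$, and
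\begin{equation}
I_{n,k}=\sum_SC_S\,J_S^{(w)}+\big(\text{terms with }J^{(j)},\ j<w\big),\qquad C_{[n]}\ne0 .
\label{top}
\end{equation}
All coefficients here are algebraic functions. If $n$ is odd and $d_0<n$, then also $C_{[n-1]}\ne0$. Indeed, at $Q=1$ and $\ep=0$ all coefficients used in Eq.~(\ref{rec}) are nonnegative, and removing line $n$ in the first application gives a positive contribution.

\subsection{Upper bound}

Expanding Eq.~(\ref{red}) in $\ep$ shows that $\nu(I_{n,k})\le n-1$. For the other bound we quote two theorems.
\begin{itemize}
\item Every Laurent coefficient of a scalar one-loop integral about an even dimension is a finite sum of products of multiple polylogarithms, with arguments and prefactors algebraic in the $Q_{ij}$ (ref.~\cite{Mork}, Section 4.1; see also ref.~\cite{AHR}, Section III).
\item Every multiple polylogarithm of weight $j\ge2$ is a linear combination of multiple polylogarithms of depth at most $\lfloor j/2\rfloor$ and of products of polylogarithms of lower weight (ref.~\cite{Rudenko}, Theorem 1.1).
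\end{itemize}
When the first theorem is applied to $J_S^{(j)}$, weights above $j$ are not needed. To see this, write both sides as iterated integrals from $o$ \cite{Chen}. On the polylogarithmic side the words of each length are symbols of polylogarithms. Independent words have integrals that are independent over the algebraic functions, since a product of $i$ operators $\gamma-1$ annihilates words shorter than $i$ and evaluates those of length $i$ on periods. By Eq.~(\ref{de}), $J_S^{(j)}$ contains only words of length at most $j$. These are therefore polylogarithmic symbols, and they can be integrated back one length at a time.

The second theorem, applied recursively, now turns $I_{n,k}$ into a polynomial in logarithms and functions ${\rm Li}_{n_1,\dots,n_v}(u_1,\dots,u_v)$ with $v\le\lfloor w/2\rfloor$. Hence $\nu(I_{n,k})\le N$.

\subsection{Lower bound}

The construction of Section 5 uses one commutator for each block. Here that is not possible, because a commutator of length greater than $w$ annihilates $I_{n,k}$. We use instead the following fact, which is proved in Appendix A.3.
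\begin{enumerate}
\item[(L)] Let $y_1,\dots,y_N$ be algebraically independent regular functions without zeros on $U$. Then there are commuting loops $\tau_1,\dots,\tau_N$ with $\det(\ind_{\tau_i}y_q)\ne0$ and with the following property. For every block with fewer than $N$ variables, some product $\tau_1^{e_1}\cdots\tau_N^{e_N}$ with $(e_1,\dots,e_N)\neq0$ acts trivially on its branches.
\end{enumerate}
On the branches of such a block the operators $\delta_{\tau_1},\dots,\delta_{\tau_N}$ are linearly dependent. The block is therefore annihilated by every element of $\mathfrak g$ which is multilinear and totally antisymmetric in these operators. We shall construct such an element with $DI_{n,k}\ne0$. We take $\ell=0$, and we assume at first that $n\le2w$.

\step{Lower bound at fixed order, step 1}

Normalize $P$ by $P(o)=1$ and regard it as a power series in $\ep$. Then $P=1+O(\ep)$, and
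\begin{equation}
\delta_\gamma P=P\,\big(\ep R_\gamma+O(\ep^2)\big),\qquad R_\gamma=\oint_\gamma\Omega .
\end{equation}
Commuting loops have commuting matrices $R_\gamma$. Let $D$ be a linear combination of commutators of $w$ operators $\delta_\gamma$, and let $W$ be the same expression in the $R_\gamma$. Then $DJ=\ep^wWJ^{(0)}+O(\ep^{w+1})$, and Eq.~(\ref{top}) gives
\begin{equation}
DI_{n,k}=\sum_SC_S\,(WJ^{(0)})_S .
\label{DI}
\end{equation}
By Eq.~(\ref{init}), $J_S^{(0)}$ is $1$ for $|S|=1$ and $0$ otherwise.

Let $\mathcal R$ be the complex span of the $R_\gamma$. A nonzero form $\sum c_i\,\dd\ln y_i$ has a nonzero period. To see this, regroup it so that the constants $c_i$ are independent over $\mathbb Q$, and apply (W). The periods thus span all linear functionals on the span of the entries of $\Omega$. From (P2) we conclude that
\begin{equation}
E_{[p],[p']}\in\mathcal R\qquad\text{for }p-p'=0,1,2,\quad(p,p')\ne(3,1).
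\label{units}
\end{equation}

\step{Lower bound at fixed order, step 2}

Choose integers $n=l_0\ge l_1\ge\dots\ge l_w=1$ such that
\begin{itemize}
\item every drop $l_{i-1}-l_i$ is at most 2, and none leads from 3 to 1;
\item the $N$ drops with $i=w-1,\,w-3,\dots,\,w-2N+1$ are positive.
\end{itemize}
If $N=n-1$, take these $N$ drops equal to 1 and the others equal to 0. If $N<n-1$, take $l_{w-1}=2$ and distribute $n-2$ among the first $w-1$ drops. This is possible because $N\le n-2\le2(w-1)$.

Denote the last $2N$ members of the sequence by $p_1',p_2,p_2',\dots,p_N,p_N',p_{N+1}$, where $p_{N+1}=1$, and put $p_1=n$. Then $p_q>p_q'\ge p_{q+1}$. Define
\begin{equation}
X_q=E_{[p_q],[p_q']},\qquad q=1,\dots,N .
\end{equation}
By Eq.~(\ref{units}), $X_2,\dots,X_N$ lie in $\mathcal R$. The matrix $X_1$ is a commutator of $w-2N+1$ elements of $\mathcal R$. Namely, among the first $w-2N+1$ drops one commutes in order the units belonging to the positive ones, and then commutes with $E_{[n],[n]}$ once for each zero drop.

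Next define linear functionals on triangular matrices by
\begin{equation}
\varphi_0(R)=R_{[n],[n]},\qquad \varphi_q(R)=R_{[p_q'],[p_{q+1}]}\quad(0<q<N),\qquad \varphi_N(R)=\sum_iR_{[p_N'],\{i\}},
\end{equation}
and one-forms by
\begin{equation}
\omega_q=\varphi_q(\Omega)-\varphi_q(1)\,\varphi_0(\Omega),\qquad q=1,\dots,N .
\end{equation}
Each $\omega_q$ is a constant times $\dd\ln y_q$, where $y_q$ is regular and has no zeros on $U$. If $p_q'=p_{q+1}$, then $y_q=r_{[n]}/r_{[p_q']}$. Otherwise $\omega_q$ is one of the off-diagonal forms in (P3).

We have $n>p_1'>\dots>p_N'$. By (P3), the components of $\varphi_0(\Omega),\dots,\varphi_N(\Omega)$ along the corresponding $\dd Q_{pp}$ form a triangular array with nonzero diagonal. Hence $\omega_1\wedge\dots\wedge\omega_N\ne0$, and the $y_q$ are algebraically independent. We take the loops $\tau_i$ given by (L) and write $R_i=R_{\tau_i}$.

\step{Lower bound at fixed order, step 3}

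Consider the sum over permutations $\pi$ of $1,\dots,N$,
\begin{equation}
W=\sum_\pi{\rm sgn}(\pi)\,[Y_1,[Y_2,\dots[Y_{N-1},Y_N]\dots]],\qquad Y_q=[X_q,R_{\pi(q)}] .
\end{equation}
Each term is a commutator of $w$ elements of $\mathcal R$. Replacing every $R_\gamma$ by $\delta_\gamma$ gives an element $D\in\mathfrak g$ which is multilinear and antisymmetric in the $\delta_{\tau_i}$.

For $q'>q$ and any triangular $B$ we have $X_{q'}BX_q=0$. So only the product $Y_1Y_2\cdots Y_N$ survives in the nested commutator. When it is expanded, the terms containing $X_qR_{\pi(q)}R_{\pi(q+1)}X_{q+1}$ cancel in the sum over $\pi$, because the $R_i$ commute. In a remaining term, $R$ stands to the left of $X$ in the first $j$ factors and to the right in the others. Such a term is
\[
(-1)^jB_0X_1B_1\cdots X_NB_N,\qquad (B_0,\dots,B_N)=(R_{\pi(1)},\dots,R_{\pi(j)},1,R_{\pi(j+1)},\dots,R_{\pi(N)}),
\]
and it contributes $(-1)^jC_{[n]}\prod_q\varphi_q(B_q)$ to Eq.~(\ref{DI}). The sum over $j$ and $\pi$ is the expansion of a determinant along its first row. With $R_0=1$ we get
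\begin{equation}
DI_{n,k}=C_{[n]}\det\big(\varphi_q(R_i)\big)_{i,q=0}^N=C_{[n]}\det\Big(\oint_{\tau_i}\omega_q\Big)_{i,q=1}^N\ne0 .
\end{equation}
The second equality follows by subtracting $\varphi_q(1)$ times column 0 from column $q$. By (L) and (\ref{test}), $I_{n,k}$ cannot be expressed through blocks with fewer than $N$ variables.

The condition $n\le2w$ fails only when $n$ is odd, $d_0<n$ and $k=0$. Then $n-1=2w$, and $J_{[n]}^{(w)}=0$ by Eq.~(\ref{init}). We omit this term from Eq.~(\ref{top}) and repeat the three steps with $[n-1]$ in place of $[n]$. The value of $N$ is the same and $C_{[n-1]}\ne0$, so the conclusion is unchanged. This proves Theorem 2.

The simplest nontrivial example is the 3-point integral at order $\ep^2$ in $d=4-2\ep$. Here $w=4$ and $N=2$, the sequence of step 2 is $3,2,2,1,1$, and the two variables are $y_1=r_{123}/r_{12}$ and $y_2=r_{123}/m_1^2$.

\section{The MNV of integrals with massless propagators}

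If all $m_i=0$, then $r_{S_1}=0$. The terms of Eq.~(\ref{red}) coincide in pairs, and $z_1+\dots+z_{n-1}=1$. This leaves $n!/2$ functions of $n-2$ variables, in agreement with refs.~\cite{T19,T22}. We show that {\it for $n\ge3$ and $d\notin\mathbb Q$ the MNV is $n-2$, and that at least $n!/2$ blocks are needed to attain it.}

By Eq.~(\ref{rec}), $I_n^{(d)}$ is a combination of the $J_S$ in which $J_{[n]}$ has a nonzero coefficient and ${\rm Re}\,\ep$ is as negative as we wish. For $s_{ij}<0$ the integrals (\ref{param}) and their first derivatives are then continuous as $m_i\to0$. The tadpoles vanish in this limit, and the rows of Eq.~(\ref{de}) with $|S|\ge3$ remain regular. For $|S|=2$ the integral $J_S$ becomes a nonzero constant times $r_S^{-\ep}$, with $r_{ij}=-s_{ij}/4$. The proof of Section 5, including Eq.~(\ref{contra}), thus applies to the flags $S_2\subset\dots\subset S_n$, once two facts about the $r_S$ are checked.

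First, no nontrivial product of their powers is constant. For $|S|\ge3$ the function $r_S$ has a pole on the irreducible hypersurface $g_S=0$, since $\lambda_S\ne0$ for $|S|$ generic points $p_j$ in $|S|-2$ dimensions. No other $r_T$ with $|T|\le|S|$ has a zero or a pole there. So a largest set in such a product must have $|S|=2$, and the $r_{ij}$ are independent variables.

Second, (P1) holds for sets with at least two elements. This is shown in Appendix A.1.

\section{Conclusions and outlook}

We have determined how far the functional reduction of the general one-loop integral can go. For irrational $d$, and so for any formula valid at general $d$, it ends at $n!$ functions of $n-1$ variables. The ratios of kinematic determinants which appear as their arguments are forced by the integral itself. At a fixed order in $\ep$ the reduction continues down to $\min(n-1,\lfloor w/2\rfloor)$ variables and no further.

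Some cases are not covered. Theorem 1 says nothing about rational $d$, where the powers $r_S^{-\ep}$ become algebraic. We have not considered transcendental arguments of the blocks. Restricted kinematics, such as equal masses, on-shell legs or four-dimensional external momenta at $n\ge6$, may have a smaller MNV, and of these restrictions we have treated only massless propagators.

The criterion (\ref{test}) and the loops (L) do not depend on the number of loops of the diagram. They can be applied to any family whose differential equations are known, in order to test whether a reduction is possible before one searches for it.

\appendix
\section{Appendix}

\subsection{Kinematic determinants}

{\it Proof of (P1).} We may take $S_p=[p]$. From $r_S=1/c$ we get $\dd r_S=\sum_{i,j}\kappa_i^S\kappa_j^S\,\dd Q_{ij}$. At $Q=1$ the vector $\kappa^S$ is proportional to the indicator vector $e_S$ of $S$. It is therefore enough to show that the matrices $e_Se_S^T$ in question are linearly independent. For the sets $[p]$ this is clear, and in any combination of their matrices the entry $(i,j)$ with $i\le j$ depends only on $j$. This fails for the set $T$ in the column $j=\max T$, because $T$ omits some $i<j$.

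In the massless case we use the point $Q=ee^T-1$, where $\kappa^S$ is the same, and only the entries with $i<j$. The argument goes through because a set $T$ with $|T|\ge2$ also contains some $i<\max T$.

\medskip\noindent
{\it Proof of (P2).} The polynomials $\lambda_S$, and $g_S$ with $|S|\ge2$, are determinants of generic symmetric matrices and so are irreducible. No two are proportional, since each involves exactly those $Q_{ii}$ with $i\in S$, and $\lambda_S$, $g_S$ have different degrees. For $|S|=1$, $g_S$ is constant.

Put $h_S=\lambda_S$ for even $|S|$ and $h_S=g_S$ for odd $|S|$. The equations for the $G_S$ derived below have rational coefficients. By Eq.~(\ref{masters}), $\Omega_{ST}$ is thus $\sqrt{h_Sh_T}$ times a rational form. Square roots which differ modulo squares are linearly independent over the rational functions. A linear relation can therefore hold only among the diagonal entries, or among the entries with a fixed $S$ and $|T|=1$. The forms $\dd\ln r_S$ are independent because $\lambda_S$ occurs in $r_S$ only. For $S=\{i,j\}$ the two off-diagonal entries depend on the independent variables $r_{ij}/m_i^2$ and $r_{ij}/m_j^2$. Only the case $|S|=3$, $|T|=1$ is left.

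\medskip\noindent
{\it Proof of (P3).} For the diagonal entry, $\partial r_{[p]}/\partial Q_{pp}=(\kappa_p^{[p]})^2\ne0$. As $Q_{pp}\to\infty$ we have $A_{pp}\sim1/Q_{pp}$ and $A_{pl}=O(1/Q_{pp})$. Hence $\beta_p$, $\rho_{p-1,p}$ and, for $p\ge3$, $\tilde\rho_{p-1,p}$ tend to zero. They do not vanish identically, so they depend on $Q_{pp}$. Finally, a Gaussian integral gives $J^{(1)}_{[2]}=\frac\pi2+\arcsin\rho_{12}$, and the identity in (P3) is the order $\ep$ of Eq.~(\ref{de}).

\subsection{Differential relations for the integrals $J_S$}

We take ${\rm Re}\,a$ large and continue in $a$ at the end. Write $\sigma=\sum\alpha_j$, $\mathcal E=\exp(-\alpha^TQ_S\alpha)$ and $\partial_j=\partial/\partial\alpha_j$. We have
\begin{equation}
\sum_lA_{jl}\,\partial_l\mathcal E=-2\alpha_j\mathcal E .
\label{gauss}
\end{equation}
Summing over $j$, multiplying by $\sigma^{a-1}$ and integrating by parts gives Eq.~(\ref{rec}).

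As in Plackett's treatment of normal probabilities \cite{Plackett}, we use the heat equation
\[
\dd\big(\sqrt{\det Q_S}\,\mathcal E\big)=\tfrac14\sqrt{\det Q_S}\,\sum_{j,l}\dd A_{jl}\,\partial_j\partial_l\mathcal E .
\]
For $j\ne l$, integration by parts gives
\[
\int\sigma^a\partial_j\partial_l\mathcal E=a(a-1)G_S(a-2)+aG_{S\setminus j}(a-1)+aG_{S\setminus l}(a-1)+G_{S\setminus jl}(a).
\]
For $j=l$ we eliminate the normal derivative on the face $\alpha_j=0$ by Eq.~(\ref{gauss}), and obtain
\[
\int\sigma^a\partial_j^2\mathcal E=a(a-1)G_S(a-2)+aG_{S\setminus j}(a-1)-\sum_{l\ne j}\frac{A_{jl}}{A_{jj}}\big[aG_{S\setminus j}(a-1)+G_{S\setminus jl}(a)\big].
\]
When line $j$ is removed, the kinematic quantities change as
\begin{gather*}
\det Q_S\to A_{jj}\det Q_S,\qquad c\to c\,(1-\beta_j^2),\\
A_{ll}\to A_{ll}(1-\rho_{jl}^2),\qquad b_l\to\sqrt{cA_{ll}}\,(\beta_l-\rho_{jl}\beta_j).
\end{gather*}
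We put $H_S=\sqrt{\det Q_S}\,G_S$, collect the terms, and eliminate $G_S(a-2)$ by Eq.~(\ref{rec}). This gives
\begin{equation}
\dd H_S(a)=\frac a2H_S(a)\,\dd\ln c+\frac a2\sqrt c\sum_jH_{S\setminus j}(a-1)\,\dd\beta_j+\frac12\sum_{j<l}H_{S\setminus jl}(a)\,\dd\arcsin\rho_{jl}.
\end{equation}
At $a=2\ep$ this is the first row of (\ref{omega}).

For odd $|S|$ we set $a=2\ep-1$ and use Eq.~(\ref{rec}) once more, in the form
\[
(2\ep-1)\,c\,(1-\beta_j^2)H_{S\setminus j}(2\ep-2)=2H_{S\setminus j}(2\ep)-\sqrt c\sum_{l\ne j}\frac{\beta_l-\rho_{jl}\beta_j}{\sqrt{1-\rho_{jl}^2}}\,H_{S\setminus jl}(2\ep-1).
\]
The first term on the right gives $\Omega_{S,S\setminus j}$. With $\rho=\rho_{jl}$, the remaining terms give
\[
\Omega_{S,S\setminus jl}=\frac1{\sqrt\Lambda}\Big[\dd\rho-\frac{\beta_l-\rho\beta_j}{1-\beta_j^2}\dd\beta_j-\frac{\beta_j-\rho\beta_l}{1-\beta_l^2}\dd\beta_l\Big],\qquad
\Lambda=1-\rho^2-\beta_j^2-\beta_l^2+2\rho\beta_j\beta_l ,
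\]
where we used $1/r_{S\setminus jl}=c\Lambda/(1-\rho^2)$. This equals $\dd\arcsin\tilde\rho_{jl}$, because $\Lambda=(1-\tilde\rho_{jl}^2)(1-\beta_j^2)(1-\beta_l^2)$.

\subsection{Commuting loops}

Here we prove (L). Let $K=\dim U$, and consider the substitution
\begin{equation}
y_i=\prod_{j=i}^Kz_j^{\,L^{j-i}},\qquad i=1,\dots,K .
\label{subst}
\end{equation}
Its matrix of exponents is unimodular. It therefore induces an isomorphism between the fundamental groups $\mathbb Z^K$ of punctured polydiscs, by which we mean products of small punctured discs.

Take finitely many nonzero convergent power series in $y$. By Dickson's lemma, each has only finitely many monomials that are minimal under divisibility. Let $L$ exceed all exponents in these monomials. The power of $z_j$ in such a monomial $y^\alpha$ is the number with digits $\alpha_1,\dots,\alpha_j$ in base $L$. So the substitution turns their lexicographic order into divisibility. Each series becomes a monomial times a unit, and one of the series divides all the others.

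Complete $y_1,\dots,y_N$ to algebraically independent regular functions $y_1,\dots,y_K$ on $U$. There is a nonzero polynomial $h$ such that $y:U\to\CC^K$ is a finite unramified covering over $\{h\ne0\}$. After the substitution (\ref{subst}), $h$ has no zeros on a punctured polydisc $B$. After replacing each $z_j$ by a suitable power, the map lifts to an open holomorphic map $\psi:B\to U$. Regular functions on $U$ are integral over $\CC[y,1/h]$. Their pullbacks to $B$ thus grow at most like powers, and so are convergent series divided by monomials.

The image of $\pi_1(B)=\mathbb Z^K$, joined to $o$ by a fixed path, consists of commuting loops. On it the indices of $y_1,\dots,y_K$ form a nonsingular matrix. We can therefore choose $\tau_1,\dots,\tau_N$ in this image with $\det(\ind_{\tau_i}y_q)\ne0$.

Now let $u:U\to V\subset\CC^v$ be the arguments of a block with $v<N$. By Hironaka's theorem \cite{Hironaka}, $V$ is the complement of a divisor with normal crossings in a smooth projective variety $\bar V$. The homogeneous coordinates of $u\circ\psi$ can be taken to be convergent power series. After a second substitution (\ref{subst}) one of them divides the others, so the map extends holomorphically to the origin as a map into $\bar V$. A sufficiently small punctured polydisc is then mapped into the part of $V$ lying in one coordinate neighbourhood. This part is a product of $v$ discs or punctured discs. Hence $\mathbb Z^K\to\pi_1(V)$ factors through an abelian group of rank at most $v<N$. Some nontrivial product of powers of the $\tau_i$ is therefore contractible in $V$, and it acts trivially on the branches of the block.

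\end{document}
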